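\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\title{A short classification of the $\lambda_2$-equitable\\ 2-partitions of the Johnson graphs $J(n,3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Evans, Gavrilyuk, Goryainov and Vorob'ev which classifies the equitable 2-partitions of $J(n,3)$, $n>10$, belonging to the third largest eigenvalue. The method also settles $6\leq n\leq 10$ without a computer.
\end{abstract}

\section{Introduction}

Interest in equitable partitions of the Johnson graphs goes back to the work of Delsarte \cite{D} on perfect and completely regular codes. An equitable 2-partition of $J(n,3)$ belongs to one of three eigenvalues $\lambda_1>\lambda_2>\lambda_3$. For $\lambda_1$ and $\lambda_3$, see Meyerowitz \cite{Mey} and Martin \cite{Mar}, and the account in \cite{GG}.

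The eigenvalue $\lambda_2$ took longer. Avgustinovich and Mogilnykh \cite{AM08,AM11} studied small $n$ and found three infinite families $\Pi_1,\Pi_2,\Pi_3$ for even $n$. Gavrilyuk and Goryainov \cite{GG} treated odd $n$ and symmetric quotient matrices. Evans, Gavrilyuk, Goryainov and Vorob'ev \cite{EGGV} then showed that for $n>10$ the three families are the only examples. They gave two proofs. The first describes all partial differences of an eigenfunction, as in Vorob'ev \cite{V}, and follows this with a nested case analysis. The second, for $n>14$, lists eleven possible neighbourhoods of a vertex, excludes eight, and rebuilds the partition from each of the other three. Tricot \cite{T} extended the second method to symmetric quotient matrices for $n=10$, completing the argument by computer.

In this paper, we reprove the theorem of \cite{EGGV} by looking at pairs instead of triples. We encode the partition by weights $0,1,2$ on the edges of the complete graph $K_n$, in such a way that all triangles have total weight of the same parity. This forces the odd edges to form a complete bipartite graph or its complement, and three cases of a few lines each remain. The bound $n>10$ appears as twice the largest order of a graph with no triangle and no independent triple.

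Several ingredients are not new. The counting identities \eqref{eq:triple} and \eqref{eq:disjoint} come from \cite{GG}, and drive the second proof in \cite{EGGV}. Their consequences for the three pairs inside one triple are noted in \cite[Section 5.1]{EGGV}. For $n=10$, Tricot \cite{T} observed the resulting congruence between all pairs and sorted the cells into three types by it. Lemma \ref{lem:parity} is the familiar description of balanced signed complete graphs (Harary \cite{H}). Our contribution is to apply that description to the rescaled counts, together with their regularity, which removes the need for any local analysis. Everything we use is proved below.

Section \ref{sec:prelim} fixes notation and Section \ref{sec:known} describes the examples. In Section \ref{sec:proof} we prove the classification for $n>10$, and in Section \ref{sec:small} we deal with the remaining values of $n$.

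\section{Preliminaries}\label{sec:prelim}

Let $n\geq 6$ and $[n]=\{1,\dots,n\}$. We call the elements of $[n]$ \emph{points}, and write $ab$ and $abc$ for pairs and triples of distinct points. The vertices of the \emph{Johnson graph} $\Gamma=J(n,3)$ are the triples, two of them being adjacent when they share two points. The valency of $\Gamma$ is $k=3(n-3)$, and its third largest eigenvalue is $\lambda_2=n-7$ (see \cite[Section 9.1]{BCN}).

Let $ab\ast$ be the set of the $n-2$ triples containing $ab$. Taken together, the sets $ab\ast$, $ac\ast$, $bc\ast$ contain the vertex $abc$ three times, each of its neighbours once, and nothing else.

A partition $X=\{X_1,X_2\}$ of the vertices into two non-empty \emph{cells} is \emph{equitable} if there are numbers $p_{ij}$ such that each vertex of $X_i$ has exactly $p_{ij}$ neighbours in $X_j$. The \emph{quotient matrix} $(p_{ij})$ has row sums $k$, so its eigenvalues are $k$ and $p_{11}-p_{21}$. We call $X$ \emph{$\lambda_2$-equitable} if $p_{11}-p_{21}=n-7$. This does not depend on the order of the cells. As in \cite{GG,EGGV}, we put $\overline{x}=1$ for $x\in X_1$ and $\overline{x}=0$ for $x\in X_2$, and $\overline{ab\ast}=|ab\ast{}\cap X_1|$. Thus $X$ is $\lambda_2$-equitable if and only if, for some constant $p_{21}$,
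\begin{equation}\label{eq:def}
|\Gamma(x)\cap X_1|=p_{21}+(n-7)\,\overline{x}\qquad\text{for all vertices }x.
\end{equation}

A \emph{weighting} is a real function $\omega$ on the pairs. The \emph{weight} of a triple and the \emph{degree} of a point are
$$
\omega(abc)=\omega(ab)+\omega(ac)+\omega(bc),\qquad
\deg_\omega(a)=\sum_{b\neq a}\omega(ab).
$$
We say that $\omega$ is \emph{regular} if all points have the same degree. Expanding the definitions gives, for every weighting and every pair $ab$,
\begin{equation}\label{eq:clique}
\sum_{x\in ab\ast}\omega(x)=(n-4)\,\omega(ab)+\deg_\omega(a)+\deg_\omega(b).
\end{equation}

Given a partition of $[n]$ into two parts $U,W$, a pair or triple is \emph{inner} if it lies in one part, and \emph{crossing} otherwise.

\section{Known equitable 2-partitions in $J(n,3)$}\label{sec:known}

The following three families are due to Avgustinovich and Mogilnykh \cite{AM11}, and we number them as in \cite{EGGV}. Let $n=2m$, split $[n]$ into parts $U,W$ of size $m$, and let $M$ be a perfect matching between $U$ and $W$. Let $Y_1$ be the set of inner triples, $Y_2$ the set of triples containing a pair of $M$, and $Y_3$ the set of all other triples. The partition $\Pi_i$ consists of $Y_i$ and its complement. Note that $\Pi_1$ depends only on $\{U,W\}$, and $\Pi_2$ only on $M$.

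Two more partitions are needed for small $n$. Let $m\in\{4,5\}$. On each of $U$ and $W$ draw a perfect matching if $m=4$, and a 5-cycle if $m=5$. Give weight $2$ to the edges drawn, $0$ to the other inner pairs, and $1$ to the crossing pairs. Every triple then has weight $2$ or $4$, and we let $\Sigma_{2m}$ be the partition of the triples by weight. Tricot \cite{T} attributes the construction from two 5-cycles to Gavrilyuk and Goryainov, and all quotient matrices for $n=8$ are listed in \cite{AM11}.

One calculation shows that all of these partitions are equitable.

\begin{lemma}\label{lem:converse}
Let $\omega$ be a regular weighting of degree $r$ whose triple weights take exactly the two values $s+2$ and $s$, on the sets $X_1$ and $X_2$ respectively. Then $\{X_1,X_2\}$ is $\lambda_2$-equitable, with $p_{21}=3r-(n-1)s$.
\end{lemma}
\begin{proof}
Adding \eqref{eq:clique} over the three pairs in a triple $x$ gives
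$$\sum_{y\in\Gamma(x)}\omega(y)=(n-7)\,\omega(x)+6r.$$
Substituting $\omega(y)=s+2\overline{y}$ for every triple $y$ turns this into \eqref{eq:def}.
\end{proof}

The lemma applies to the weightings below, in which unlisted pairs have weight $0$.

\begin{center}
\begin{tabular}{c|c|c|c|c|c|c}
 & weight 1 & weight 2 & $s$ & $r$ & $p_{21}$ & $p_{11}$\\
\hline
$\Pi_1$ & crossing pairs & none & $0$ & $m$ & $3m$ & $5m-7$\\
$\Pi_2$ & none & $M$ & $0$ & $2$ & $6$ & $2m-1$\\
$\Pi_3$ & inner pairs & $M$ & $1$ & $m+1$ & $m+4$ & $3m-3$\\
$\Sigma_8$ & crossing pairs & two matchings & $2$ & $6$ & $4$ & $5$\\
$\Sigma_{10}$ & crossing pairs & two 5-cycles & $2$ & $9$ & $9$ & $12$
\end{tabular}
\end{center}

\section{Proof based on weights of pairs}\label{sec:proof}

In this section, $X=\{X_1,X_2\}$ is a $\lambda_2$-equitable 2-partition of $J(n,3)$. We first show that $X$ comes from a weighting like those in the table. The starting point is the weighting $\delta(ab)=\overline{ab\ast}$.

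\begin{lemma}\label{lem:delta}
The weighting $\delta$ is regular, and every triple $x$ satisfies
\begin{equation}\label{eq:triple}
\delta(x)=p_{21}+(n-4)\,\overline{x}.
\end{equation}
\end{lemma}
\begin{proof}
We have $\delta(x)=3\overline{x}+|\Gamma(x)\cap X_1|$, so \eqref{eq:triple} follows from \eqref{eq:def}. Hence
$$\sum_{x\in ab\ast}\delta(x)=(n-2)p_{21}+(n-4)\,\delta(ab).$$
Comparing with \eqref{eq:clique}, we get $\deg_\delta(a)+\deg_\delta(b)=(n-2)p_{21}$ for every pair $ab$. As $n\geq3$, all degrees are equal.
\end{proof}

\begin{lemma}\label{lem:weights}
Let $n\geq 7$. After possibly exchanging the cells, there is a regular weighting $\omega$ with values in $\{0,1,2\}$, and a number $s\in\{0,1,2\}$, such that the triples of $X_1$ have weight $s+2$ and those of $X_2$ have weight $s$.
\end{lemma}
\begin{proof}
Put $h=(n-4)/2$. For disjoint pairs $ab$ and $cd$, Equation \eqref{eq:triple} gives
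\begin{equation}\label{eq:disjoint}
\begin{aligned}
\delta(ab)-\delta(cd)&=\tfrac12\bigl(\delta(abc)+\delta(abd)-\delta(acd)-\delta(bcd)\bigr)\\
&=h\,\bigl(\overline{abc}+\overline{abd}-\overline{acd}-\overline{bcd}\bigr).
\end{aligned}
\end{equation}
Two intersecting pairs $ab$ and $ac$ are both disjoint from some third pair, so $\delta(ab)-\delta(ac)$ is also an integer multiple of $h$. The sets $ab\ast$ and $ac\ast$ share one triple and have $n-3$ other triples each, so
$$|\delta(ab)-\delta(ac)|\leq n-3<3h,$$
where we used $n\geq7$. Therefore any two values of $\delta$ on pairs differ by $0$, $h$ or $2h$.

Let $\mu$ be the least of these values. Then $\omega=(\delta-\mu)/h$ is a regular weighting with values in $\{0,1,2\}$. By \eqref{eq:triple}, we have $\omega(x)=s+2\overline{x}$ for all triples $x$, with $s$ constant. Both cells are non-empty and triple weights are integers between $0$ and $6$, so $s\in\{0,\dots,4\}$. Passing from $\omega$ to $2-\omega$ and exchanging the cells replaces $s$ by $4-s$. So we can arrange that $s\leq2$.
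\end{proof}

For $n\geq7$ we now fix such $\omega$ and $s$. Every triple has weight congruent to $s$ modulo $2$, and this determines the shape of the odd pairs.

\begin{lemma}\label{lem:parity}
There is a partition of $[n]$ into parts $U\neq\emptyset$ and $W$ (possibly empty) such that $\omega(ab)\equiv s \pmod 2$ if and only if $ab$ is inner.
\end{lemma}
\begin{proof}
Let $W=\{a\neq1:\omega(1a)\not\equiv s \pmod 2\}$ and $U=[n]\setminus W$. The claim holds by definition for pairs containing the point $1$. For any other pair, the triple $1ab$ gives $\omega(ab)\equiv s+\omega(1a)+\omega(1b)\pmod 2$, and $\omega(1a)+\omega(1b)$ is even exactly when $a$ and $b$ lie in the same part.
\end{proof}

We can now prove the main result, which is \cite[Theorem 4.5]{EGGV} together with the case $n=11$.

\begin{thm}\label{thm:main}
Let $X$ be a $\lambda_2$-equitable 2-partition of $J(n,3)$, where $n>10$. Then $n$ is even and $X$ is an instance of $\Pi_1$, $\Pi_2$ or $\Pi_3$.
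\end{thm}
\begin{proof}
Take $\omega,s,U,W$ from Lemmas \ref{lem:weights} and \ref{lem:parity}, and let $H$ be the graph on $[n]$ whose edges are the pairs of weight $2$. If $s\leq1$, then no triple has weight more than $3$, so no two edges of $H$ meet.

\begin{enumerate}
\item $s=0$. Crossing pairs have weight $1$, and inner pairs have weight $0$ or $2$.

Suppose that $W=\emptyset$. Then $X_1$ consists of the triples containing an edge of $H$, so $H$ has an edge. By regularity $H$ is a perfect matching, and $X$ is an instance of $\Pi_2$.

Suppose that $W\neq\emptyset$. An edge of $H$ and a point of the other part would form a triple of weight $4$, so $H$ has no edges. Points of $U$ have degree $|W|$ and points of $W$ have degree $|U|$, whence $|U|=|W|$. The cell $X_2$ consists of the inner triples, so $X$ is an instance of $\Pi_1$.

\item $s=1$. Inner pairs have weight $1$, and crossing pairs have weight $0$ or $2$.

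Here $W\neq\emptyset$, since otherwise all triples would have weight $3$. The graph $H$ is a matching between $U$ and $W$, and $X_1$ consists of the inner triples and the triples containing an edge of $H$. A point in a part $P\in\{U,W\}$ has degree $|P|+1$ if $H$ covers it, and $|P|-1$ if not.

If $H$ has no edges, regularity gives $|U|=|W|$, and $X$ is an instance of $\Pi_1$. Otherwise $H$ covers a point of each part, so by regularity it covers all points. Then $H$ is a perfect matching between $U$ and $W$, and $X$ is an instance of $\Pi_3$.

\item $s=2$. Crossing pairs have weight $1$, and inner pairs have weight $0$ or $2$.

No triple has weight $6$ or $0$, so neither part contains a triangle or an independent triple of $H$. Within its own part, the neighbours of a point in $H$ are therefore pairwise non-adjacent, and its non-neighbours are pairwise adjacent. So there are at most two of each. Hence $|U|,|W|\leq5$ and $n\leq10$, a contradiction.\qedhere
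\end{enumerate}
\end{proof}

\section{Classification of $\lambda_2$-equitable partitions for $n\leq10$}\label{sec:small}

This section is not needed for Theorem \ref{thm:main}, and we claim no priority for its statements. They overlap with \cite{AM08,AM11,GG,T}. Moreover, the abstract of the journal version of \cite{EGGV}, whose text we have not seen, places no restriction on $n$. We include them because they follow with little extra work.

\begin{thm}\label{thm:small}
Let $X$ be a $\lambda_2$-equitable 2-partition of $J(n,3)$, where $7\leq n\leq10$. Then $n$ is even and $X$ is an instance of $\Pi_1$, $\Pi_2$, $\Pi_3$ or $\Sigma_n$.
\end{thm}
\begin{proof}
The proof of Theorem \ref{thm:main} needs only $n\geq7$ until its last line. So we may assume that $s=2$ and $|U|,|W|\leq5$, and in particular that $W\neq\emptyset$. A point with $t$ neighbours in $H$ has degree $|W|+2t$ if it lies in $U$, and $|U|+2t$ if it lies in $W$. By regularity, $H$ induces a regular graph on each part, and $|U|\equiv|W|\pmod2$. The parts therefore have sizes $5$ and $3$, or $4$ and $4$, or $5$ and $5$. A regular graph on three vertices is a triangle or an independent triple, so the first option is impossible.

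Thus $|U|=|W|=m\in\{4,5\}$, and $H$ has the same valency $t$ on both parts. We saw that $t\leq2$ and $m-1-t\leq2$. If $m=5$, then $t=2$, so $H$ consists of two 5-cycles and $X$ is an instance of $\Sigma_{10}$. If $m=4$, then $t\in\{1,2\}$. Passing from $\omega$ to $2-\omega$ and exchanging the cells preserves $s=2$ and replaces $t$ by $3-t$. So we may take $t=1$, and $X$ is an instance of $\Sigma_8$.
\end{proof}

For $n=6$, write $x'=[6]\setminus x$. The partitions in the next statement were constructed in \cite{AM08}.

\begin{thm}
A 2-partition of $J(6,3)$ is $\lambda_2$-equitable if and only if $x$ and $x'$ lie in the same cell for every triple $x$.
\end{thm}
\begin{proof}
Suppose that the partition is $\lambda_2$-equitable. By Lemma \ref{lem:delta},
$$
2\delta(x)-2\delta(x')=\sum_{a\in x}\deg_\delta(a)-\sum_{a\in x'}\deg_\delta(a)=0,
$$
so $\overline{x}=\overline{x'}$ by \eqref{eq:triple}. Conversely, let $X_1$ be a union of $q$ sets of the form $\{x,x'\}$. A vertex has no neighbour in its own such set, and exactly one in each of the others. Hence the partition is equitable with $p_{11}=q-1$ and $p_{21}=q$, and $p_{11}-p_{21}=-1=\lambda_2$.
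\end{proof}

\end{document}
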